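\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\vv}{\mathfrak{v}}
\newcommand{\ee}{\mathfrak{e}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ext}{ext}

\title{A short proof of strong convergence for random\\
permutation representations of surface groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
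\maketitle

\begin{abstract}
Magee, Puder, and van Handel proved that a uniformly random homomorphism from a surface group of genus at least two to $S_n$, acting on the orthogonal complement of the constants, converges strongly in probability to the regular representation. We give a short proof that starts from textbook facts.

There are three main changes. The Magee--Puder theorem on the expected number of fixed points, an input to the original proof, is obtained by adding up the angles of convex hyperbolic polygons. The tail of the character expansion is bounded by Schur's lemma. Finally, an averaging argument moves the problem to a free subgroup, so that proper powers need only be counted in a tree.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix an integer $g\ge2$, and let
\[
\Gamma=\langle a_1,b_1,\ldots,a_g,b_g\mid R\rangle,\qquad R=[a_1,b_1]\cdots[a_g,b_g],
\]
be the surface group of genus $g$. For $n\ge2$, let $\phi_n$ be uniformly distributed in $\Hom(\Gamma,S_n)$. We regard permutations as $n\times n$ matrices, and write $\pi_n=\mathrm{std}\circ\phi_n$ for the restriction of $\phi_n$ to the orthogonal complement of the constant vectors. Let $\lambda$ be the regular representation of $\Gamma$ on $\ell^2(\Gamma)$.

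\begin{thm}[{Magee--Puder--van Handel \cite[Thm.~1.1]{MPvH}}]\label{thm:main}
For every $x\in\C[\Gamma]$, the operator norm $\|\pi_n(x)\|$ converges in probability to $\|\lambda(x)\|$ as $n\to\infty$.
\end{thm}

One consequence is that a typical cover of large degree of a closed hyperbolic surface has no new Laplace eigenvalue below $\frac14-o(1)$ \cite[Thm.~1.2]{MPvH}.

The proof in \cite{MPvH} draws on a large body of theory. It uses the main theorem and the integration formula of Magee and Puder \cite{MP23}, and through them the theory of core surfaces \cite{MP22}. It also uses the coarse geometry of the Cayley graph of $\Gamma$, the rapid decay and unique trace properties, a reduction to positive coefficients \cite{MdlS}, and Schwartz distributions.

This paper proves Theorem \ref{thm:main} without any of these. We keep the outline of \cite{MPvH}: expand in characters of $S_n$, apply Markov's inequality for polynomials, and count proper powers. Apart from that inequality, we quote only standard facts about $S_n$ and about hyperbolic surfaces. In particular, we do not assume strong convergence for free groups.

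\subsection{Simplification I: Fixed points from Gauss--Bonnet}

For $1\ne\gamma\in\Gamma$, let $\omega(\gamma)$ be the number of pairs $(h,k)\in\Gamma\times\N$ with $h^k=\gamma$, and set $\omega(1)=0$. The centralizer of $\gamma\neq 1$ is infinite cyclic \cite[Ch.~1]{FM}. Hence $\gamma=\gamma_0^k$ for some $k\in\N$ and some $\gamma_0$ that is not a proper power, and $\omega(\gamma)$ is the number of divisors of $k$.

\begin{thm}[{Magee--Puder \cite[Thm.~1.2]{MP23}}]\label{thm:fix}
If $1\ne\gamma\in\Gamma$, then $\E[\fix\phi_n(\gamma)]\to\omega(\gamma)$ as $n\to\infty$.
\end{thm}

This is the deepest input to \cite{MPvH}, and we give a new proof of it in \S\ref{sec:fix}. The expectation is a sum over the characters of $S_n$, whose individual terms depend on the word chosen to represent $\gamma$. We choose the word read by the closed \emph{hyperbolic} geodesic of $\gamma$. Then only the trivial and sign characters contribute to the limit. The reason is that the exponent of $n$ in every other term can be bounded using the angles of certain convex polygons, and the Gauss--Bonnet formula makes it negative.

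\subsection{Simplification II: Effective approximation from Schur's lemma}

For $z=\sum_\gamma z(\gamma)\gamma\in\C[\Gamma]$, define
\[
\tau(z)=z(1),\qquad u(z)=\sum_\gamma z(\gamma)\,(\omega(\gamma)-1).
\]
Theorem \ref{thm:fix} says that $\E[\Tr\pi_n(z)]=n\tau(z)+u(z)+o(1)$. We need a uniform error term. Let $|z|$ be the largest word length in the support of $z$, and let $\|z\|_*$ be the supremum of $\|\pi(z)\|$ over unitary representations $\pi$.

\begin{thm}\label{thm:master}
There is $C=C(g)$ such that for all $n\ge2$, $q\in\N$, and $z\in\C[\Gamma]$ with $|z|\le q$,
\[
\big|\E[\Tr\pi_n(z)]-n\tau(z)-u(z)\big|\le\frac{Cq^8}{n}\,\|z\|_*.
\]
\end{thm}

This is the counterpart of the master inequality of \cite[\S3]{MPvH}. The main issue is to discard the characters of large dimension. We do so with a bound on the average of a commutator over two cosets (Lemma \ref{lem:comm}). It holds in any finite group, and replaces the integration formula of \cite{MP23}.

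\subsection{Simplification III: Passing to a free subgroup}

Let $\eta:\Gamma\to\Z$ be the homomorphism that sends $a_1$ to $1$ and the other generators to $0$. Its kernel $\Lambda$ is the fundamental group of a noncompact surface, and so is free. It suffices to bound norms from above on $\C[\Lambda]$.

\begin{prop}\label{prop:reduce}
For every $x\in\C[\Gamma]$ and $k\in\N$ there is a self-adjoint $y\in\C[\Lambda]$ such that $\|\lambda(y)\|\le\|\lambda(x)\|^{2k}$ and
\[
\|\pi(x)\|^{2k}\le(2k|x|+1)\,\|\pi(y)\|
\]
for every unitary representation $\pi$ of $\Gamma$.
\end{prop}

All roots of elements of $\Lambda$ lie in $\Lambda$. The functional $u$ can therefore be estimated there exactly as for a free group.

\begin{prop}\label{prop:powers}
For every $y\in\C[\Lambda]$ there is $C_y$ such that $|u(y^m)|\le C_y\,m^5\|\lambda(y)\|^m$ for all $m\in\N$.
\end{prop}

To finish, we replace $y$ by a fixed polynomial in $y$ that is small on the spectrum of $\lambda(y)$, and take a single moment of order $\log n$. This removes the need for smooth test functions and distributions.

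\subsection{Prior results}

\subsubsection*{Strong convergence}

The free group analog of Theorem \ref{thm:main} is due to Bordenave and Collins \cite{BC}. Louder and Magee \cite{LM} constructed strongly convergent permutation representations of surface groups, in a model that is not uniform. For the uniform model we know of no earlier proof other than that of \cite{MPvH}.

The use of Markov's inequality is the polynomial method of Chen, Garza-Vargas, Tropp, and van Handel \cite{CGTV}. From \cite{MPvH} we take the idea of truncating the character expansion at a level proportional to the word length, which leaves a rational function and an error small enough to be summed over a ball in $\Gamma$. That character polynomials suffice for rationality is also pointed out there.

In free groups, the count of proper powers goes back to Friedman \cite[Lem.~2.4]{Fri} and was developed in \cite{CGTV,MdlS}. Our proof of Proposition \ref{prop:powers} is a version of that argument. The count was extended to surface groups in \cite{MPvH} and to hyperbolic groups by de la Salle \cite{dlS}. Proposition \ref{prop:reduce}, which lets us avoid these extensions, is an elementary form of the classical fact that weak containment in the regular representation can be tested on a normal subgroup with amenable quotient.

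\subsubsection*{Fixed points}

The work closest to \S\ref{sec:fix} is that of Cassidy \cite{Cas26}, which adapts Magee's method for unitary groups \cite{Mag}. We follow them in estimating each character separately inside a space of traceless tensors. Cassidy represents $\gamma$ by a shortest word and uses the combinatorics of such words \cite{BS}. He recovers the boundedness of $\E[\fix\phi_n(\gamma)]$, and recovers its limit when the conjugacy class has a unique shortest cyclic word. He suggests that a better choice of representative might remove this restriction. Proposition \ref{prop:geodesic} provides such a choice, though we never need it to be shortest. An extension of the Magee--Puder theorem to Fuchsian groups by Klukowski is announced in \cite{Cas26}; we have not seen that work.

\subsection{Paper organization}

In \S\ref{sec:char} we set up and truncate the character expansion. Theorem \ref{thm:fix} is proved in \S\ref{sec:fix}, Theorem \ref{thm:master} in \S\ref{sec:master}, and Propositions \ref{prop:reduce} and \ref{prop:powers} in \S\ref{sec:free}. We deduce Theorem \ref{thm:main} in \S\ref{sec:proof}, and then show as a complement that the polynomial rate of \cite{MPvH} is not lost.

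\subsection{Notation}

We use $\N=\{1,2,\ldots\}$, $[n]=\{1,\ldots,n\}$, and $(n)_k=n(n-1)\cdots(n-k+1)$. The trace $\Tr$ is unnormalized, so that a permutation $s$ has $\fix s=\Tr s$ fixed points. The letter $C$ and the constants in $O(\cdot)$ depend only on $g$ and on any subscripts, and may vary between occurrences. Note that $|z(\gamma)|\le\|\lambda(z)\|\le\|z\|_*$ for $z\in\C[\Gamma]$.

\section{The character expansion}\label{sec:char}

\subsection{Background}\label{sec:background}

\subsubsection*{Characters of $S_n$}

For a Young diagram $\mu\vdash n$, let $V^\mu$ be the irreducible representation, $\chi_\mu$ its character, and $d_\mu$ its dimension. Write $\mu'$ for the transposed diagram and $b_\mu=n-\mu_1$ for the number of boxes below the first row. There are at most $e^{3\sqrt n}$ diagrams of size $n$. We use the following classical facts; see \cite[\S I.7]{Mac} and the examples there.
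\begin{enumerate}
\item[(a)] $d_\mu$ is the number of standard tableaux of shape $\mu$, and $\chi_{\mu'}=\mathrm{sign}\cdot\chi_\mu$.
\item[(b)] (Branching rule.) $V^\mu$ occurs in the permutation representation on injective $j$-tuples from $[n]$ if and only if $j\ge b_\mu$. In particular, $d_\mu\le n^{b_\mu}$.
\item[(c)] (Character polynomials.) Fix $\nu\vdash b$. For $n\ge2b$ and $s\in S_n$, the value $\chi_{(n-b,\nu)}(s)$ is a linear combination of the products $\fix(s^{k_1})\cdots\fix(s^{k_j})$ with $j\ge0$, $k_i\in\N$, and $\sum k_i\le b$. The coefficients depend only on $\nu$.
\end{enumerate}

\subsubsection*{Independent permutations}

Let $\F$ be the free group on $a_1,\ldots,b_g$, and let $\sigma:\F\to S_n$ send the generators to independent uniform permutations. A product of $k$ entries of a uniform permutation matrix, taken from distinct rows and distinct columns, has mean $1/(n)_k$. Expanding traces and grouping terms according to which indices coincide gives the formula of \cite{Nic,LP}: for words $w_1,\ldots,w_j$ of total length at most $n$,
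\begin{equation}\label{eq:quotients}
\E\big[\fix\sigma(w_1)\cdots\fix\sigma(w_j)\big]=\sum_Y\frac{(n)_{\vv(Y)}}{\prod_f(n)_{\ee_f(Y)}}.
\end{equation}
Here $Y$ runs over those quotients of the disjoint union of the cycles spelling $w_1,\ldots,w_j$ in which each vertex has at most one incoming and one outgoing $f$-edge for each generator $f$. The graph $Y$ has $\vv(Y)$ vertices and $\ee_f(Y)$ edges labeled $f$.

For a single nonempty cyclically reduced word $w$, the graph $Y$ is covered by a closed non-backtracking path. Its term therefore tends to $0$ unless $Y$ is a cycle, in which case it tends to $1$. This gives Nica's limit
\begin{equation}\label{eq:nica}
\E[\fix\sigma(w)]\longrightarrow\#\{j\in\N: w\text{ is a $j$th power in }\F\}.
\end{equation}

\subsubsection*{Imposing the relation}

The law of $\phi_n$ is that of $\sigma$ conditioned on $\sigma(R)=1$. Recall that $\sum_\mu d_\mu\chi_\mu$ is $n!$ times the indicator of the identity, and that $\E[\chi_\mu(\sigma(R))]=d_\mu^{1-2g}$ by Frobenius' formula. So if $w\in\F$ represents a conjugate of $\gamma$, then
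\begin{equation}\label{eq:expansion}
Z_n\,\E[\fix\phi_n(\gamma)]=\sum_{\mu\vdash n}A_\mu(w),
\end{equation}
where
\[
Z_n=\sum_{\mu\vdash n}d_\mu^{2-2g},\qquad A_\mu(w)=d_\mu\,\E\big[\chi_\mu(\sigma(R))\fix\sigma(w)\big].
\]
As $\sigma(R)$ is even, $A_{\mu'}(w)=A_\mu(w)$.

\subsection{Tail estimate}

Bounds of the following kind are well known \cite{LS,MNP}. A crude one is enough.

\begin{lem}\label{lem:dim}
For $B\in\N$ and $n\ge4B^2$,
\[
\sum_{\mu:\ b_\mu,\,b_{\mu'}\ge B}d_\mu^{-2}\le Cn^{1-B}.
\]
Moreover, $Z_n=2+O(n^{-2})$.
\end{lem}

\begin{proof}
Suppose $1\le b=b_\mu\le n/4$. Start the first row with $1,\ldots,b$. Any $b$ of the remaining numbers can then fill the lower rows of a standard tableau, so $d_\mu\ge\binom{n-b}{b}\ge(3n/4b)^b$. There are at most $2^b$ such diagrams, and together they contribute at most $(2b/n)^{2b}$. This function of $b$ is log-convex, so on $[B,n/4]$ it is at most $\max(n^{-B},2^{-n/2})$. The same applies to the transposed diagrams.

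In the remaining diagrams, the first row and column are shorter than $3n/4$. A box $(i,j)$ with $i,j\ge2$ has $ij\le n$, hence $i+j-1\le n/2+1$. So there are at most $3n/4$ antidiagonals. Filling these one after another, each in any order, gives a standard tableau. As $k!\ge2^{k-1}$, we get $d_\mu\ge2^{n/4}$. These diagrams contribute at most $e^{3\sqrt n}2^{-n/2}$.

The first claim follows, since $e^{3\sqrt n}2^{-n/2}\le Cn^{-\sqrt n/2}\le Cn^{-B}$. For the second, take $B=3$ and use $d_\mu\ge(3n/4b)^b$ for $b=1,2$.
\end{proof}

\begin{lem}\label{lem:comm}
Let $H$ be a subgroup of index $m$ in a finite group $G$, and let $\rho$ be an irreducible unitary representation of $G$ of dimension $d$. If $s,t$ are independent and uniform in cosets $s_0H,t_0H$, then
\[
\big\|\E[\rho(sts^{-1}t^{-1})]\big\|\le m^4/d^2.
\]
\end{lem}

\begin{proof}
We omit $\rho$ from the notation. The average of a nonnegative function over $H$ is at most $m$ times its average over $G$. Applied to $|\Tr(\cdot)|^2$, this shows that the commutant of $H$ has dimension at most $m$. Let $(U_\alpha)$ be an orthonormal basis of the commutant for the inner product $d^{-1}\Tr(X^*Y)$. The same comparison and Schur's lemma give
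\[
U_\alpha^*U_\alpha=\frac1{|H|}\sum_{h\in H}hU_\alpha^*U_\alpha h^{-1}\le\frac m{|G|}\sum_{h\in G}hU_\alpha^*U_\alpha h^{-1}=m\cdot\mathrm{Id},
\]
so $\|U_\alpha\|\le\sqrt m$.

Put $U'_\alpha=s_0U_\alpha s_0^{-1}$ and $U''_\alpha=t_0U_\alpha t_0^{-1}$. Averaging conjugation over $H$ is the orthogonal projection onto the commutant. Hence
\[
\E[sXs^{-1}]=\frac1d\sum_\alpha\Tr(U_\alpha^*X)\,U'_\alpha .
\]
The corresponding identity for $t$, applied to matrix units, says that $\E[t_{ij}(t^{-1})_{kl}]=d^{-1}\sum_\beta(U_\beta^*)_{kj}(U''_\beta)_{il}$. Multiplying by $Y_{ji}$ and summing over $i,j$ gives
\[
\E[\Tr(Yt)\,t^{-1}]=\frac1d\sum_\beta U_\beta^*\,Y\,U''_\beta .
\]
Take $X=t$ in the first formula and $Y=U_\alpha^*$ in the second. We obtain
\[
\E[sts^{-1}t^{-1}]=\frac1{d^2}\sum_{\alpha,\beta}U'_\alpha U_\beta^*U_\alpha^*U''_\beta .
\]
The sum has at most $m^2$ terms, each of norm at most $m^2$.
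\end{proof}

\begin{prop}\label{prop:truncate}
Let $q\in\N$, and let $w$ be a word of length at most $q$ that represents a conjugate of $\gamma$. For $n\ge(24q)^2$,
\[
\frac{Z_n}2\,\E[\fix\phi_n(\gamma)]=\sum_{\mu:\ b_\mu<12q}A_\mu(w)+O(n^{-q-1}).
\]
\end{prop}

\begin{proof}
Expand $\fix\sigma(w)$ as a sum of indicators, one for each closed trajectory of $w$ in $[n]$. Fix a trajectory, and let $H\le S_n$ be the pointwise stabilizer of its points. The index of $H$ is at most $n^q$. The event that $\sigma$ follows the trajectory is unchanged when any $\sigma(f)$ is multiplied on the right by an element of $H$. It is therefore a disjoint union of products of $2g$ cosets of $H$.

Conditionally on such a product, the $g$ commutators in $\sigma(R)$ are independent. Apply Lemma \ref{lem:comm} to two of them, and bound the norms of the other averages by $1$. The conditional mean of $\chi_\mu(\sigma(R))$ then has modulus at most $n^{8q}d_\mu^{-3}$. The probabilities of all these events add up to $\E[\fix\sigma(w)]\le n$, so
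\[
|A_\mu(w)|\le n^{8q+1}d_\mu^{-2}.
\]
By Lemma \ref{lem:dim}, the terms of \eqref{eq:expansion} with $b_\mu,b_{\mu'}\ge12q$ contribute $O(n^{2-4q})=O(n^{-q-1})$. Every other diagram satisfies exactly one of $b_\mu<12q$ and $b_{\mu'}<12q$, and these two families contribute equally.
\end{proof}

\section{Geometry of fixed points}\label{sec:fix}

We now prove Theorem \ref{thm:fix}, by choosing $w$ so that only the term with $b_\mu=0$ survives in Proposition \ref{prop:truncate}.

\subsection{Reading words from geodesics}

Take a regular hyperbolic $4g$-gon with angles $\frac{2\pi}{4g}$, and name its sides in cyclic order
\[
a_1^+,\ b_1^-,\ a_1^-,\ b_1^+,\ \ldots,\ a_g^+,\ b_g^-,\ a_g^-,\ b_g^+ .
\]
Glue $f^+$ to $f^-$ for each generator $f$, so as to obtain a closed orientable hyperbolic surface $X$. The vertices become a single point $o$. The sides $f^\pm$ become a geodesic arc from $o$ to itself, which we call the \emph{edge} $f$.

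There are only countably many closed geodesics on $X$. We may therefore move $o$ slightly, keeping the edges geodesic, so that it lies on none of them. Cutting $X$ along the new edges gives a convex polygon $\D$, whose angles are less than $\pi/2$ and add up to $2\pi$.

A curve reads the letter $f^{\pm1}$ when it leaves $\D$ through $f^\pm$. A small circle around $o$, suitably based and oriented, reads $R$. It passes each corner of $\D$ once, and crosses each edge once near each of its two ends. Reading words identifies the fundamental group of $X$ with $\Gamma$.

A closed geodesic meets the edges transversally. They cut it into \emph{chords} of $\D$, each joining interior points of two different sides. The geodesic thus reads a nonempty cyclically reduced word, which we call a \emph{geodesic word}. A geodesic may be traversed several times, in which case its chords are counted with multiplicity.

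\begin{prop}\label{prop:geodesic}
Let $w$ be a geodesic word and $b\ge1$. Then $A_\mu(w)=O_{w,b}(n^{-1/2})$ for all $\mu\vdash n$ with $b_\mu=b$.
\end{prop}

\subsection{Centered matrix entries}

For a permutation matrix $s$ and injective $b$-tuples $I,J$ from $[n]$, set
\[
s^\circ(I,J)=\prod_{l=1}^b\Big(s_{I(l)J(l)}-\frac1n\Big).
\]
Let $|I\setminus J|$ be the number of entries of $I$ that do not occur in $J$. The next lemma stands in for Cassidy's explicit projection formula \cite{Cas23}.

\begin{lem}\label{lem:proj}
Let $b=b_\mu\ge1$ and $n>2b$. There is a matrix $\Pi$, indexed by injective $b$-tuples, such that $|\Pi(I,J)|\le(\frac b{n-2b})^{|I\setminus J|}$ and, for all $s_1,\ldots,s_L\in S_n$,
\[
\chi_\mu(s_1\cdots s_L)=\sum_{I_0,\ldots,I_L\ \mathrm{injective}}s_1^\circ(I_0,I_1)\cdots s_L^\circ(I_{L-1},I_L)\,\Pi(I_L,I_0).
\]
\end{lem}

\begin{proof}
By (b), the space of functions on injective $b$-tuples contains a copy $W$ of $V^\mu$. Let $\Pi$ be the orthogonal projection onto $W$. Summing over one coordinate is an equivariant map to functions on injective $(b-1)$-tuples, so it kills $W$, again by (b). In other words, if we view $W$ inside $(\C^n)^{\otimes b}$, the all-ones matrix acting in any one factor kills $W$. Hence $s^\circ$ acts on $W$ as $s$ does, and $\chi_\mu(s_1\cdots s_L)=\Tr(s_1^\circ\cdots s_L^\circ\Pi)$.

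We bound $\Pi(I,J)$ by induction on $r=|I\setminus J|$, the case $r=0$ being clear. If $r\ge1$, choose an entry of $I$ outside $J$ and let it vary, keeping $I$ injective. The resulting values of $\Pi(\cdot,J)\in W$ add up to zero. At least $n-2b$ of them have the new entry outside $J$, and these all equal $\Pi(I,J)$ because $\Pi$ commutes with $S_n$. There are at most $b$ others, and for them $r$ has dropped by one.
\end{proof}

We also need a fixed-order version of an estimate of Bordenave \cite{Bor}.

\begin{lem}\label{lem:centered}
Let $s\in S_n$ be uniform, and consider a product of $L$ factors, each of the form $s_{ij}$ or $s_{ij}-\frac1n$. Suppose that it involves $e$ distinct pairs $(i,j)$. Call a factor $s_{ij}-\frac1n$ isolated if no other factor uses row $i$ or column $j$, and let $m$ be the number of isolated factors. Then the product has mean $O_L(n^{-e-m/2})$.
\end{lem}

\begin{proof}
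As $s_{ij}\in\{0,1\}$, the factors belonging to any one of the $e-m$ other pairs multiply to $\alpha s_{ij}+\beta/n$ with $\alpha,\beta$ bounded. After expanding, it suffices to show that a product of $k$ distinct uncentered entries and the $m$ isolated factors has mean $O_L(n^{-k-3m/2})$.

If two of the $k$ entries share a row or column, the product vanishes. Otherwise its mean is
\[
n^{-k-m}\sum_{j=0}^m(-1)^{m-j}\binom mj\psi(k+j),\qquad
\psi(j)=\frac{n^j}{(n)_j}=\exp\bigg(\sum_{r\ge1}\frac1{rn^r}\sum_{i=0}^{j-1}i^r\bigg).
\]
The innermost sum is a polynomial in $j$ of degree $r+1\le2r$. So the coefficient of $n^{-r}$ in $\psi(j)$ is a polynomial in $j$ of degree at most $2r$. The $m$th difference above kills it when $r<m/2$.
\end{proof}

\subsection{Labelings and angles}

Draw on $X$ the closed geodesic that reads $w$. Draw also $b\ge1$ copies of the small circle around $o$, cut open at its base point, and call these \emph{strands}. The edges cut each strand into arcs numbered $0,\ldots,4g$. Arc number $t$ lies at a vertex $v_t$ of $\D$, where $v_0,\ldots,v_{4g-1}$ are all the vertices and $v_{4g}=v_0$.

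A \emph{labeling} assigns an element of $[n]$ to every chord and every arc, subject to one condition: for each $t$, the labels of the $t$th arcs of the $b$ strands form an injective tuple $I_t$.

A \emph{crossing} is a passage of the geodesic or of a strand through an edge $f$. It joins a piece that meets $f^+$, with label $i$ say, to a piece that meets $f^-$, with label $j$. We call $(i,f^+)$ and $(j,f^-)$ the two \emph{ports} of the crossing. Its \emph{weight} is $\sigma(f)_{ij}$ if it belongs to the geodesic, and $\sigma(f)_{ij}-\frac1n$ if it belongs to a strand. The inverse of a permutation matrix is its transpose, so Lemma \ref{lem:proj} gives
\begin{equation}\label{eq:labelings}
\chi_\mu(\sigma(R))\fix\sigma(w)=\sum_{\text{labelings}}\Pi(I_{4g},I_0)\prod_{\text{crossings}}\text{weight}.
\end{equation}

Given a labeling, form the simple graph $\mathcal G$ whose vertices are the ports that occur, and in which the two ports of each crossing are adjacent. Let
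\begin{itemize}
\item $\vv$ be the number of distinct labels;
\item $\ee$ be the number of edges of $\mathcal G$;
\item $\ee_1$ be the number of \emph{isolated} crossings, that is, strand crossings that share no port with another crossing;
\item $r=|I_{4g}\setminus I_0|$.
\end{itemize}

\begin{lem}\label{lem:angles}
Every labeling satisfies $\vv+b<\ee+\frac12\ee_1+r$.
\end{lem}

\begin{proof}
Shrink the strands toward $o$, so that each strand crossing is located at one of the two ends of its edge. We regard these ends as distinct. Geodesic crossings are located in the interior of their edge. Since the tuples $I_t$ are injective,
\begin{equation}\label{eq:inj}
\text{two strand crossings at the same end of an edge never share a port.}
\end{equation}
Let $p$ be a port and $e$ an end of its edge. Among the crossings with port $p$, consider those nearest to $e$, and define
\[
\theta(p,e)=\begin{cases}
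\pi/2&\text{if they are at $e$},\\
\varphi&\text{if they are in the interior of the edge},\\
\pi&\text{if they are at the opposite end}.
\end{cases}
\]
In the middle case, $\varphi\in(0,\pi)$ is the angle at the crossing between the direction toward $e$ and the chord on the side of $p$. If there are several nearest crossings, take the smallest such angle. We estimate $\Theta=\sum_{p,e}\theta(p,e)$ in two ways.

\medskip
\emph{Upper bound.} Fix a component of $\mathcal G$, with $k$ ports. Its crossings all lie on one edge of $X$. Fix an end $e$ of that edge, and take a crossing of the component that is nearest to $e$, with ports $p,p'$.

If this crossing is at $e$, then $\theta(p,e)+\theta(p',e)=\pi$. If it is in the interior, then $\theta(p,e)+\theta(p',e)\le\pi$, because the geodesic goes straight through the edge and so its two angles are supplementary. In both cases the sum of $\theta(\cdot,e)$ over the component is at most $\pi(k-1)$, which is at most $\pi$ times the number of edges of the component.

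Otherwise, all crossings of the component are at the end opposite to $e$. By \eqref{eq:inj}, the component is then a single isolated crossing. The sum is $2\pi$ instead of $\pi$, and this happens for only one of the two ends. Adding over components and ends gives
\begin{equation}\label{eq:upper}
\Theta\le2\pi\ee+\pi\ee_1.
\end{equation}

\medskip
\emph{Lower bound.} Fix a label $i$ that occurs. Mark on $\partial\D$ the endpoints of the chords labeled $i$, and the vertices $v_t$ with $i\in I_t$. Let $K\subset\D$ be the convex hull of the marked points, and let $\ext(v)$ be its exterior angle at a marked point $v$. By Gauss--Bonnet,
\begin{equation}\label{eq:GB}
\sum_v\ext(v)=2\pi+\operatorname{area}(K).
\end{equation}
This includes the degenerate cases, with $\ext=\pi$ at the ends of a segment and $\ext=2\pi$ at a single point.

For each port $p=(i,s)$ and each end $e$ of the side $s$, credit $\theta(p,e)$ to the marked point of $s$ at which the crossings that define it are located. If $i$ lies in exactly one of $I_0$ and $I_{4g}$, credit a bonus of $\pi$ to $v_0$. We compare credits with exterior angles.

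Let $v$ be a chord endpoint on a side $s$. Then $\ext(v)$ is the sum of two angular gaps between $K$ and $s$, one toward each end $e$. If $v$ is credited with $\theta((i,s),e)$, the gap is at most this amount, since $K$ contains the chords labeled $i$. If not, there is a marked point of $s$ nearer to $e$, and the gap is zero. So $v$ receives at least $\ext(v)$.

Now let $v$ be a marked vertex of $\D$, where $\D$ has angle $\alpha(v)<\pi/2$. Arcs labeled $i$ at $v$ meet both adjacent sides, except when $v$ gets the bonus, in which case they meet one. Each side $s$ that they meet contributes $\pi/2$. It contributes a further $\pi$ if the port $(i,s)$ belongs to no other crossing. There are two cases.
\begin{itemize}
\item Suppose that $v$ receives neither the bonus nor a further $\pi$. By \eqref{eq:inj}, both adjacent sides contain another marked point. So $K$ has positive area and has angle $\alpha(v)$ at $v$. The credit is $\pi=\ext(v)+\alpha(v)$.
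\item Otherwise the credit is at least $3\pi/2$, and it is at least $5\pi/2$ if $K=\{v\}$. It is therefore strictly greater than $\ext(v)+\alpha(v)$.
\end{itemize}

By \eqref{eq:GB}, the total credit for the label $i$ is at least $2\pi+\sum\alpha(v)$, where the sum is over the marked vertices of $\D$. The inequality is strict if there is such a vertex. Now add over $i$. Each vertex of $\D$ is marked for at least $b\ge1$ labels, the angles of $\D$ add up to $2\pi$, and there are $2r$ bonuses. Hence
\[
\Theta+2\pi r>2\pi\vv+2\pi b.
\]
Together with \eqref{eq:upper}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:geodesic}]
Group the labelings in \eqref{eq:labelings} according to which labels coincide. There are $O_{w,b}(1)$ groups. In each, $\vv,\ee,\ee_1,r$ are constant and there are at most $n^{\vv}$ labelings. Apply Lemma \ref{lem:proj} to $\Pi$, and Lemma \ref{lem:centered} to each of the independent matrices $\sigma(f)$. As $d_\mu\le n^b$, a group contributes
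\[
O_{w,b}\big(n^{\,b+\vv-r-\ee-\ee_1/2}\big)
\]
to $A_\mu(w)$. The exponent lies in $\frac12\Z$ and is negative by Lemma \ref{lem:angles}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:fix}}

Write $\gamma=\gamma_0^k$, where $\gamma_0$ is not a proper power. Let $w_0$ be the word read by the closed geodesic in the free homotopy class of $\gamma_0$. Then $w_0$ is not a proper power in $\F$, and $w=w_0^k$ is a geodesic word that represents a conjugate of $\gamma$.

Apply Proposition \ref{prop:truncate} with $q$ equal to the length of $w$. The number of terms is bounded as $n\to\infty$, and those with $b_\mu\ge1$ tend to zero by Proposition \ref{prop:geodesic}. The remaining term is $\E[\fix\sigma(w)]$, which tends to the number of divisors of $k$ by \eqref{eq:nica}. Since $Z_n\to2$, the theorem follows.\qed

\section{Effective approximation}\label{sec:master}

Here we upgrade Theorem \ref{thm:fix} to Theorem \ref{thm:master} by the polynomial method.

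\subsection{Markov's inequality}

A.~Markov's inequality \cite[Ch.~3]{Che} states that a polynomial $P$ of degree at most $D$ satisfies $\sup|P'|\le2D^2\delta^{-1}\sup|P|$ on any interval of length $\delta$. It extends to complex polynomials by considering $\operatorname{Re}(e^{i\theta}P)$. The following consequence is standard; compare \cite[\S4]{CGTV}.

\begin{lem}\label{lem:markov}
Let $P$ have degree at most $D\in\N$, and put $N=2D^2$. If $|P(1/n)|\le1$ for all integers $n\ge N$, then $|P^{(j)}|\le2N^{2j}$ on $[0,1/N]$ for all $j\ge0$.
\end{lem}

\begin{proof}
Let $S$ be the maximum of $|P|$ on $[0,1/N]$. Markov's inequality gives $|P^{(j)}|\le N^{2j}S$ there. Every point of the interval is within $1/(2N^2)$ of some $1/n$ with $n\ge N$. Hence $S\le1+S/2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:master}}

Set
\[
M=50gq,\qquad D=2gM+1,\qquad N=2D^2,\qquad Q(t)=\prod_{j=0}^{M-1}(1-jt)^{2g}.
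\]
Then $N\le Cq^2$, and $\frac12\le Q\le1$ on $[0,1/N]$.

Let $|\gamma|\le q$, choose a word $w$ of length at most $q$ for $\gamma$, and consider the truncated sum in Proposition \ref{prop:truncate} for $n\ge N$. Its terms are indexed by $\mu=(n-b,\nu)$ with $\nu\vdash b<12q$. By (c), each $d_\mu$ is a polynomial in $n$. Also by (c), each $\E[\chi_\mu(\sigma(R))\fix\sigma(w)]$ is a fixed combination of expectations \eqref{eq:quotients} whose words have total length at most $4gb+q\le M$. So $(n)_M^{2g}=n^{2gM}Q(1/n)$ times the truncated sum is a polynomial in $n$. The sum is $O(n)$ by Proposition \ref{prop:truncate}, so this polynomial has degree at most $D$. Thus there is a polynomial $P_\gamma$ of degree at most $D$ with
\begin{equation}\label{eq:rational}
\frac{P_\gamma(1/n)}{Q(1/n)}=\frac{Z_n}{2n}\,\E[\fix\phi_n(\gamma)]+O(n^{-q-2})\qquad(n\ge N).
\end{equation}

Normalize $\|z\|_*=1$, and put
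\[
P=\sum_\gamma z(\gamma)P_\gamma,\qquad\Psi=P/Q,\qquad T_n=\E[\Tr\phi_n(z)].
\]
We have $|T_n|\le n$, and $\sum_\gamma|z(\gamma)|\le(4g+1)^q\le n^q$ for $n\ge N$. Summing \eqref{eq:rational} and using $Z_n=2+O(n^{-2})$ gives
\begin{equation}\label{eq:psi}
\Psi(1/n)=T_n/n+O(n^{-2})\qquad(n\ge N).
\end{equation}
In particular $|P(1/n)|\le C$ for $n\ge N$. Lemma \ref{lem:markov}, applied to $P$ and $Q$, and the quotient rule now yield
\[
|\Psi'|\le CN^2,\qquad|\Psi''|\le CN^4\qquad\text{on }[0,1/N].
\]

By Theorem \ref{thm:fix}, $T_n=n\tau(z)+\omega(z)+o(1)$, where $\omega(z)=\sum_\gamma z(\gamma)\omega(\gamma)$. Comparison with \eqref{eq:psi} shows that $\Psi(0)=\tau(z)$ and $\Psi'(0)=\omega(z)$. Taylor's theorem therefore gives
\[
|T_n-n\tau(z)-\omega(z)|\le CN^4/n
\]
for $n\ge N$. This also holds for $n<N$, as the left side is at most $2n+CN^2$. Finally, $T_n-\omega(z)=\E[\Tr\pi_n(z)]-u(z)$ and $N^4\le Cq^8$.\qed

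\section{Proper powers in a free subgroup}\label{sec:free}

Both arguments in this section are deterministic.

\subsection{Proof of Proposition \ref{prop:reduce}}

For $\theta\in\R$, let $z_\theta=\sum_\gamma e^{i\theta\eta(\gamma)}z(\gamma)\gamma$. The map $z\mapsto z_\theta$ is a $*$-automorphism of $\C[\Gamma]$. It preserves $\|\lambda(z)\|$, since multiplication by $e^{i\theta\eta}$ on $\ell^2(\Gamma)$ conjugates $\lambda(z)$ to $\lambda(z_\theta)$. Take
\[
z=(x^*x)^k,\qquad L=2k|x|+1,\qquad y=\frac1L\sum_{j=0}^{L-1}z_{2\pi j/L}.
\]
As $|\eta|<L$ on the support of $z$, the average retains only the terms with $\eta=0$. So $y\in\C[\Lambda]$. It is self-adjoint, and $\|\lambda(y)\|\le\|\lambda(z)\|=\|\lambda(x)\|^{2k}$. Every $\pi(z_\theta)$ is a positive operator, so $0\le\pi(z)\le L\pi(y)$. Taking norms completes the proof.\qed

\subsection{Proof of Proposition \ref{prop:powers}}\label{sec:powers}

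We may assume that $\|\lambda(y)\|=1$. Fix a free basis of $\Lambda$. The support of $y$ lies in a subgroup $\Lambda_0$ generated by finitely many basis elements. We work in the Cayley tree of $\Lambda_0$, and fix a ball $B$ about the identity, of radius $\ell\ge1$, that contains the support. By the definition of $\omega$,
\begin{equation}\label{eq:u}
u(y^m)=-\tau(y^m)+\sum_{k\ge2}\ \sum_{1\ne h\in\Gamma}y^m(h^k).
\end{equation}
Suppose that $y^m(h^k)\ne0$. Then $k\eta(h)=0$, so $h\in\Lambda$. Write $h=vcv^{-1}$ as a reduced word in the basis, with $c\neq1$ cyclically reduced. There is no cancellation in the product
\begin{equation}\label{eq:four}
h^k=v\cdot c\cdot c^{k-1}\cdot v^{-1}.
\end{equation}
Hence $v,c\in\Lambda_0$ and $k\le m\ell$.

Let $Y$ be the operator on $\ell^2(\Lambda_0)$ with entries $Y(s,s')=y(s^{-1}s')$. It has norm $1$, because $\lambda|_{\Lambda_0}$ is a multiple of the regular representation of $\Lambda_0$. Let $\widetilde Y$ be $Y$ with the rows in $B$ set to zero, so that $\|\widetilde Y\|\le1$. Define
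\[
f(\gamma)=\sum_{j=0}^m\ \sum_{s,s'\in B}\Big(|\widetilde Y^j(\gamma^{-1}s,s')|+|Y^j(\gamma^{-1}s,s')|\Big).
\]
Each column of a contraction has norm at most $1$, so $\|f\|_2\le2(m+1)|B|^2$. We claim that for any product $\gamma=\gamma_1\gamma_2\gamma_3\gamma_4$ without cancellation,
\begin{equation}\label{eq:factor}
|y^m(\gamma)|\le f(\gamma_1)f(\gamma_2)f(\gamma_3)f(\gamma_4).
\end{equation}

Indeed, $y^m(\gamma)=Y^m(1,\gamma)$ is a weighted sum over walks from $1$ to $\gamma$ with $m$ steps of length at most $\ell$. Put $p_0=1$ and $p_i=\gamma_1\cdots\gamma_i$. Every path in the tree from $p_{i-1}$ to $\gamma$ contains $p_i$. So a walk that is in $p_{i-1}B$ at some time must be in $p_iB$ at that time or later. Cut the walk at its first visit to $p_1B$, at its first visit from then on to $p_2B$, and at its first visit from then on to $p_3B$.

Fix the lengths $j_1,\ldots,j_4$ of the pieces and their endpoints $p_is_i$, where $s_i\in B$ and $s_0=s_4=1$. The only remaining constraint is that, for $i\le3$, the $i$th piece meets $p_iB$ only at its last point. By translation invariance, the total weight of these walks is
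\[
\bigg(\prod_{i=1}^3\widetilde Y^{j_i}(\gamma_i^{-1}s_{i-1},s_i)\bigg)\,Y^{j_4}(\gamma_4^{-1}s_3,s_4).
\]
Summing absolute values over the $j_i$ and $s_i$ proves \eqref{eq:factor}.

Apply \eqref{eq:factor} to \eqref{eq:four}. The maps $v\mapsto v^{-1}$ and $c\mapsto c^{k-1}$ are injective, so Cauchy--Schwarz gives
\[
\sum_{h\ne1}|y^m(h^k)|\le\sum_vf(v)f(v^{-1})\sum_cf(c)f(c^{k-1})\le\|f\|_2^4 .
\]
By \eqref{eq:u}, $|u(y^m)|\le1+m\ell\|f\|_2^4\le C_ym^5$.\qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Upper bound.} Fix $\varepsilon>0$ and a self-adjoint $y\in\C[\Lambda]$, and put $\rho=\|\lambda(y)\|$. By the Weierstrass theorem there is a real polynomial $h$ such that, for real $t$ with $|t|\le\|y\|_*$,
\[
|h(t)|\le1,\qquad|h(t)|\le e^{-2}\ \text{ if }|t|\le\rho,\qquad h(t)\ge e^{-1/2}\ \text{ if }|t|\ge\rho+\varepsilon .
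\]
The element $z=h(y)\in\C[\Lambda]$ does not depend on $n$, and satisfies $\|z\|_*\le1$ and $\|\lambda(z)\|\le e^{-2}$.

Let $m$ be the even integer in $[\log n,\log n+2)$. Then $\Tr\pi_n(z^m)$ is nonnegative, and it is at least $e^{-m/2}$ when $\|\pi_n(y)\|\ge\rho+\varepsilon$. Apply Theorem \ref{thm:master} to $z^m$ and Proposition \ref{prop:powers} to $z$. This gives
\begin{align*}
\Prob\big[\|\pi_n(y)\|\ge\rho+\varepsilon\big]
&\le e^{m/2}\,\E[\Tr\pi_n(z^m)]\\
&\le e^{m/2}\Big(ne^{-2m}+C_zm^5e^{-2m}+\frac{C_zm^8}n\Big)
=O_z\Big(\frac{(\log n)^8}{\sqrt n}\Big).
\end{align*}
Now let $x\in\C[\Gamma]$ and $k\in\N$, and take $y$ from Proposition \ref{prop:reduce}. It follows that for every $\delta>0$, with probability tending to one,
\[
\|\pi_n(x)\|\le(2k|x|+1)^{1/(2k)}\big(\|\lambda(x)\|+\delta\big).
\]
The right side is arbitrarily close to $\|\lambda(x)\|$ for large $k$ and small $\delta$.

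\medskip
\emph{Lower bound.} By Theorem \ref{thm:fix}, $\frac1n\fix\phi_n(\gamma)\to0$ in probability for each $\gamma\ne1$. So for fixed $k$,
\[
\|\pi_n(x)\|^{2k}\ge\frac1n\Tr\pi_n\big((x^*x)^k\big)\longrightarrow\tau\big((x^*x)^k\big)
\]
in probability. As $\tau$ is faithful on the reduced $C^*$-algebra, $\tau((x^*x)^k)^{1/(2k)}\to\|\lambda(x)\|$ when $k\to\infty$.
\end{proof}

\subsection{A complement: rates and matrix coefficients}

The same ingredients recover the quantitative bound \cite[Thm.~6.1]{MPvH}, with an exponent that does not depend on $g$. For this we return to the smooth test functions of \cite{CGTV} and quote one further fact \cite[Lem.~4.9]{CGTV}: a compactly supported distribution $\nu$ on $\R$ with $\limsup_m|\nu(t^m)|^{1/m}\le1$ is supported in $[-1,1]$. Representations are applied entrywise to matrices over $\C[\Gamma]$.

\begin{thm}
For $0\ne x\in\mathrm M_d(\C)\otimes\C[\Gamma]$, $n\ge2$, and $0<\varepsilon\le1$,
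\[
\Prob\big[\|\pi_n(x)\|\ge(1+\varepsilon)\|\lambda(x)\|\big]\le\frac{C_{|x|}\,d}{n\varepsilon^{18}}.
\]
\end{thm}

\begin{proof}
Passing to $x^*x$ and rescaling, we may assume that $x$ is self-adjoint and $\|\lambda(x)\|=1$. Let $q=\max(|x|,1)$, $K=(4g+1)^q$, and $L=\lceil2Kq/\varepsilon\rceil$. Note that $\sum_\gamma\|x(\gamma)\|\le K$. Define a self-adjoint $y\in\mathrm M_{dL}(\C)\otimes\C[\Lambda]$ by its blocks
\[
y_{ij}=\sum_{\gamma:\ \eta(\gamma)=i-j}x(\gamma)\otimes a_1^{-i}\gamma a_1^{j}\qquad(i,j\in[L]).
\]
Then $|y|\le3L$. For any unitary representation $\pi$, the operator $\pi(y)$ is unitarily equivalent to the $L\times L$ block Toeplitz matrix with symbol $\theta\mapsto\pi(x_\theta)$. Hence $\|y\|_*\le K$ and $\|\lambda(y)\|\le1$. Compressing the Toeplitz matrix to constant vectors gives $\|\pi(y)\|\ge\|\pi(x)\|-Kq/L$. So it suffices to bound the probability that $\|\pi_n(y)\|\ge1+\varepsilon/2$.

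Let $T_k$ be the Chebyshev polynomials, and let $z_k\in\C[\Lambda]$ be the sum of the diagonal entries of $T_k(y/K)$. Then $|z_k|\le3Lk$ and $\|z_k\|_*\le dL$. For smooth $h$, expand $\tilde h(\theta)=h(K\cos\theta)=\sum_{k\ge0}c_k\cos k\theta$. By Cauchy--Schwarz and Parseval, $\sum_k(k+1)^8|c_k|\le C\|\tilde h\|_{C^9}$. Theorem \ref{thm:master} with $n=2$ gives $|u(z_k)|\le CdL^9(k+1)^8$, so $\nu(h)=\sum_kc_ku(z_k)$ is a compactly supported distribution. Summing Theorem \ref{thm:master} over $k$ yields
\begin{equation}\label{eq:smooth}
\big|\E[\Tr h(\pi_n(y))]-n\,({\Tr}\otimes\tau)\big(h(\lambda(y))\big)-\nu(h)\big|\le\frac{CdL^9}n\,\|\tilde h\|_{C^9}.
\end{equation}

The argument of \S\ref{sec:powers} applies to $y$, with operator norms of matrix blocks in place of absolute values. The bound on $\|f\|_2$ gains a factor $\sqrt{dL}$, by comparison with Hilbert--Schmidt norms. Thus $|\nu(t^m)|\le C_ym^5$, and $\nu$ is supported in $[-1,1]$.

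Choose $0\le h\le1$ equal to $0$ for $|t|\le1+\varepsilon/4$ and to $1$ for $|t|\ge1+\varepsilon/2$, with $\|\tilde h\|_{C^9}\le C(K/\varepsilon)^9$. Both subtracted terms in \eqref{eq:smooth} vanish. The probability in question is therefore at most $CdL^9(K/\varepsilon)^9/n$.
\end{proof}

\begin{thebibliography}{CGTV26}

\bibitem[BC19]{BC} C.~Bordenave and B.~Collins, \emph{Eigenvalues of random lifts and polynomials of random permutation matrices}, Ann. of Math. \textbf{190} (2019).

\bibitem[Bor20]{Bor} C.~Bordenave, \emph{A new proof of Friedman's second eigenvalue theorem and its extension to random lifts}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{53} (2020).

\bibitem[BS87]{BS} J.~Birman and C.~Series, \emph{Dehn's algorithm revisited, with applications to simple curves on surfaces}, in Combinatorial group theory and topology, Ann. of Math. Stud. \textbf{111}, 1987.

\bibitem[Cas23]{Cas23} E.~Cassidy, \emph{Projection formulas and a refinement of Schur--Weyl--Jones duality for symmetric groups}, preprint, 2023.

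\bibitem[Cas26]{Cas26} E.~Cassidy, \emph{Word maps and surface relations in symmetric groups}, arXiv:2608.02210.

\bibitem[CGTV26]{CGTV} C.-F.~Chen, J.~Garza-Vargas, J.~A.~Tropp, and R.~van Handel, \emph{A new approach to strong convergence}, Ann. of Math. \textbf{203} (2026).

\bibitem[Che66]{Che} E.~W.~Cheney, \emph{Introduction to approximation theory}, McGraw-Hill, 1966.

\bibitem[dlS25]{dlS} M.~de la Salle, \emph{Random walk on hyperbolic groups and proper powers}, arXiv:2508.05438.

\bibitem[FM12]{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem[Fri03]{Fri} J.~Friedman, \emph{Relative expanders or weakly relatively Ramanujan graphs}, Duke Math. J. \textbf{118} (2003).

\bibitem[LM25]{LM} L.~Louder and M.~Magee, \emph{Strongly convergent unitary representations of limit groups}, with an appendix by W.~Hide and M.~Magee, J. Funct. Anal. \textbf{288} (2025).

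\bibitem[LP10]{LP} N.~Linial and D.~Puder, \emph{Word maps and spectra of random graph lifts}, Random Structures Algorithms \textbf{37} (2010).

\bibitem[LS04]{LS} M.~Liebeck and A.~Shalev, \emph{Fuchsian groups, coverings of Riemann surfaces, subgroup growth, random quotients and random walks}, J. Algebra \textbf{276} (2004).

\bibitem[Mac95]{Mac} I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, second ed., Oxford University Press, 1995.

\bibitem[Mag25]{Mag} M.~Magee, \emph{Random unitary representations of surface groups II: The large $n$ limit}, Geom. Topol. \textbf{29} (2025).

\bibitem[MdlS24]{MdlS} M.~Magee and M.~de la Salle, \emph{Strong asymptotic freeness of Haar unitaries in quasi-exponential dimensional representations}, preprint, 2024.

\bibitem[MNP22]{MNP} M.~Magee, F.~Naud, and D.~Puder, \emph{A random cover of a compact hyperbolic surface has relative spectral gap $\frac3{16}-\varepsilon$}, Geom. Funct. Anal. \textbf{32} (2022).

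\bibitem[MP22]{MP22} M.~Magee and D.~Puder, \emph{Core surfaces}, Geom. Dedicata \textbf{216} (2022).

\bibitem[MP23]{MP23} M.~Magee and D.~Puder, \emph{The asymptotic statistics of random covering surfaces}, Forum Math. Pi \textbf{11} (2023).

\bibitem[MPvH25]{MPvH} M.~Magee, D.~Puder, and R.~van Handel, \emph{Strong convergence of uniformly random permutation representations of surface groups}, arXiv preprint, April 2025.

\bibitem[Nic94]{Nic} A.~Nica, \emph{On the number of cycles of given length of a free word in several random permutations}, Random Structures Algorithms \textbf{5} (1994).

\end{thebibliography}

\end{document}
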